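\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\begin{document}

\centerline{\bf\Large Converse of the principle of structural analogy and}
\centerline{\bf\Large the maximal dimension of reductions of delay PDEs}
\bigskip

Reductions of evolution PDEs with constant or variable delay to systems of $m$ delay ODEs are studied for an arbitrary ansatz $u=\Phi(x,\psi_1(t),\dots,\psi_m(t))$. Let the equation have order $n$ in the unknown function and order $r$ in its delayed value. It is proved, locally and in the analytic class, that for $m>\max(n+2r,4r)+1$ every reduction is functional separable and the delay term can be made linear. For $m>2\max(n,2r)+1$ the whole equation is linearizable by a point transformation. If $n\ge2r$, the resulting bound $2n+1$ is sharp. For reaction-diffusion type equations, the form of the reductions of every dimension and the kinetic functions that allow them are determined. A reduction that is valid for every variable delay and is not functional separable is also given.
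\medskip

\textsl{Keywords\/}: delay PDEs, variable delay, exact reductions, functional separable solutions, invariant subspaces, linearization
\medskip

\textsl{Mathematics Subject Classification\/}: 35C05, 35K57, 35R10
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction. Reductions of delay PDEs}

Exact solutions of nonlinear delay PDEs have been obtained by group analysis \cite{mm}, by functional constraints \cite{pz,psz}, from invariant subspaces \cite{pcd}, and from solutions of simpler equations \cite{ap,ps} (for recent applications see \cite{ks,pk}). Polyanin \cite[Statements 5 and 6]{pol} showed that a separable ansatz
\begin{equation}\label{sep}
u=U(z),\qquad z=\sum_{k=1}^m\psi_k(t)\varphi_k(x),
\end{equation}
which reduces a PDE with constant delay $\tau$ to delay ODEs, with $U$ and $\varphi_k$ independent of $\tau$, also does so for any variable delay. This is a rigorous form of his principle of structural analogy of solutions. It is a sufficient condition, in which the form \eqref{sep} is assumed.

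For PDEs without delay, invariant linear subspaces are treated in \cite{gs,kmo}, general ansatzes in \cite{fl,zh,kp}, and time-dependent coefficients in \cite{dm}. By Svirshchevskii's theorem \cite[Chapter 2]{gs}, a finite-dimensional linear subspace invariant under a nonlinear ordinary differential operator of order $n$ has dimension at most $2n+1$. It was applied to delay equations in \cite{pcd}. For nonlinear ansatzes and PDEs without delay there is no such bound (see Example 3).

In this article no form of the ansatz is assumed. We replace the sufficient condition of \cite{pol} by a criterion, and then show that the delay itself forces separation of variables (Statements 2 and 3). The main result, Statement 4, is the following: \textit{a delay PDE that cannot be linearized by a point transformation has no reduction of any form whose dimension exceeds $2\max(n,2r)+1$.}

\section{Formulations of the problems and basic assumptions}

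We consider the equations
\begin{equation}\label{pde}
u_t=F[u,\bar u]\equiv F(x,u_0,\dots,u_n;\bar u_0,\dots,\bar u_r),\qquad \bar u=u(x,t-\tau(t)),
\end{equation}
where $u_k=\partial_x^ku$, $n\ge1$, $r\ge0$, and $\tau$ is continuous and positive. The function $F$ is real analytic on a connected open set, and $F_{\bar u_r}\not\equiv0$. The restriction $n>r$ of \cite{pol} is not imposed.

An \textit{ansatz of dimension $m$} is an expression
\begin{equation}\label{ans}
u=\Phi(x,\psi(t)),\qquad x\in I,\quad \psi\in\Omega\subset\mathbb R^m,
\end{equation}
where $I$ is an interval, $\Omega$ is a domain, and $\Phi$ is analytic. The functions $\Phi_{\psi_1},\dots,\Phi_{\psi_m}$ of $x$ must be linearly independent for every $\psi$. We regard the functions $p=\Phi(\cdot,\psi)$ as points of an $m$-dimensional manifold $M$, with tangent spaces $T_p=\operatorname{span}\{\Phi_{\psi_k}(\cdot,\psi)\}$. We assume that $F[p,q]$ is defined for all $p,q\in M$.

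The ansatz is a \textit{reduction} of \eqref{pde} if there is a system
\begin{equation}\label{ode}
\psi'=f(\psi,\bar\psi),\qquad \bar\psi=\psi(t-\tau(t)),
\end{equation}
with $f$ continuous on $\Omega\times\Omega$, all of whose solutions give solutions of \eqref{pde}. The delay constructions of \cite{pol} are of this kind. A single solution, such as a traveling wave whose profile depends on $\tau$, need not belong to a reduction.

The word \textit{locally} means that $I$ and $\Omega$ may be replaced by suitable open subsets, and that the equation is considered near the values taken by the members of $M$ and their derivatives. A \textit{point transformation} is an analytic substitution $z=Z(x,u)$ with $Z_u\ne0$. Its inverse is written $u=U(x,z)$. Point transformations preserve the class \eqref{pde} and take reductions to reductions.
\medskip

\textbf{Problem 1.} \textit{Which ansatzes reduce equation \eqref{pde} for every delay, and must they be separable?}
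\medskip

\textbf{Problem 2.} \textit{How large can the dimension of a reduction be if the equation is not linearizable?}

\section{Using arbitrary ansatzes to construct solutions of PDEs with variable delay}

\textit{Example 1}. Consider the equation
\begin{equation}\label{ex1}
u_t=a\,\frac{u_{xx}}{u_x}+b\,\frac{u_x}{\bar u_x}\qquad(b\ne0)
\end{equation}
and the four-dimensional ansatz
\[
u=\psi_4+H,\qquad H=\int_0^x\frac{dy}{P(y)},\qquad P=\psi_1+\psi_2x+\psi_3x^2>0 .
\]
The right-hand side of \eqref{ex1} equals $R/P$, where $R=b\bar P-aP_x$. So \eqref{ex1} holds if
\[
P_t=RP_x-R_xP,\qquad \psi_4'=R(0)/P(0).
\]
The cubic terms of $RP_x-R_xP$ cancel. Hence this is a system \eqref{ode} for any $\tau(t)$. (For $b=0$ it is the known quadratic reduction of logarithmic diffusion \cite{gs}, in potential form.)

Although $1/u_x$ is separable, no point transformation takes the functions $u$ into a finite-dimensional space $V$. Suppose that $Z$ does. Differentiating $Z(x,\alpha+\beta H)\in V$ in $\alpha$ and $\beta$ gives $H^j\partial_u^kZ\in V$ for $0\le j\le k$. For $k\ge\dim V$ this forces $\partial_u^kZ=0$. Thus $Z$ is a polynomial in $u$ of positive degree, and its leading coefficient $\zeta(x)$ satisfies $\zeta H\in V$ for an open set of polynomials $P$. This is impossible, because the functions $1/P$ span an infinite-dimensional space.

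This example is therefore not of the form \eqref{sep}. Both are covered by the following delay version of the usual invariance criterion \cite{zh,kp}.
\medskip

\textbf{Statement 1}. \textit{If \eqref{ans} is a reduction of \eqref{pde} for one delay, constant or variable, then}
\begin{equation}\label{tan}
F[p,q]\in T_p\qquad\text{\textit{for all} }p,q\in M.
\end{equation}
\textit{Conversely, if \eqref{tan} holds, then \eqref{ans} is a reduction for every delay, with the same $f$.}
\medskip

To prove this, choose a continuous history whose values at $t_0$ and $t_0-\tau(t_0)$ correspond to $p$ and $q$. Just after $t_0$, system \eqref{ode} is an ODE system and has a solution. Substituting it into \eqref{pde} and letting $t\downarrow t_0$ gives $F[p,q]=\sum f_k\Phi_{\psi_k}$. Conversely, under \eqref{tan} this formula defines the functions $f_k$, which are analytic by Cramer's rule. The chain rule completes the proof. $\square$
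\medskip

\textit{Remark 1}. If $F$ contains parameters and \eqref{tan} holds for all their values, the same argument allows them to be arbitrary continuous functions of time as well.
\medskip

The points $p$ and $q$ in \eqref{tan} are independent. Differentiating in $q$ gives the relation on which the rest of the article depends:
\begin{equation}\label{L}
L(p,q)\,T_q\subset T_p,\qquad L(p,q)=\sum_{l=0}^rF_{\bar u_l}[p,q]\,\partial_x^l .
\end{equation}

\section{Using reductions to determine the form of delay reaction-diffusion equations}

Let $A$ be any analytic differential operator in $x$, and consider
\begin{equation}\label{rd}
u_t=A[u]+g(u,\bar u),\qquad g_{\bar u}\not\equiv0 .
\end{equation}

\textit{Example 2}. Separable solutions are given in \cite{pol} for $A[u]=u_{xx}$ with $g=uf(\bar u/u)$ and with $g=u(a\ln^2u+b\ln\bar u)$. In the variable $z=\ln u$, both equations can be written so that the delay enters through a function of $z-\bar z$. In the first case this function is arbitrary and $m=1$. In the second it is linear and $m=2$. These are the only two possibilities.
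\medskip

\textbf{Statement 2}. \textit{Let equation \eqref{rd} have a reduction with $\Phi_x\not\equiv0$. Then locally a substitution $z=Z(u)$ brings the equation to the form}
\begin{equation}\label{nf}
z_t=\tilde A[z]+h(z-\bar z),
\end{equation}
\textit{and, after a change of the parameters $\psi$, one of the following holds:}

(i) \textit{$z=\varphi(x)+\psi(t)$, and $\tilde A[\varphi+c]$ is independent of $x$ for every admissible constant $c$;}

(ii) \textit{$h$ is linear, $z=\varphi_0(x)+\sum_{k=1}^m\psi_k(t)\varphi_k(x)$, and $\tilde A$ maps these functions into the span of $\varphi_1,\dots,\varphi_m$.}

\textit{Conversely,} (i) \textit{and} (ii) \textit{are reductions of \eqref{nf} for every delay.}
\medskip

The converse follows from Statement 1. We prove the direct assertion in two cases.

$1^\circ$. Let $m\ge2$. For generic $x$ the pairs $(p(x),q(x))$ fill an open set. So we can fix $p_0\in M$ such that $Z(x,u)=A[p_0](x)+g(p_0(x),u)$ is locally a point transformation. By \eqref{tan} it maps $M$ into $W=T_{p_0}$. Its differential is injective and $\dim W=m$, so the image is open in $W$.

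The derivative of the transformed right-hand side with respect to $\bar z$ is
\[
\Gamma(x,z,\bar z)=g_{\bar u}(u,\bar u)\,Z_u(x,u)/Z_u(x,\bar u).
\]
By \eqref{L}, multiplication by $\Gamma(x,z(x),\bar z(x))$ preserves $W$. This operator has a complex eigenvector, so the multiplier is constant in $x$. Differentiating in $z$ along $w\in W$, we find that $\Gamma_zw$ is constant in $x$. Since $m\ge2$, this constant is zero for some $w\ne0$. Hence $\Gamma_z=0$, and in the same way $\Gamma_{\bar z}=0$. Thus $\Gamma$ is a nonzero constant.

It follows that $Z_u(x,u)/Z_u(x,\bar u)$ does not depend on $x$, so $Z=\alpha(x)Z_1(u)+\beta(x)$. In the variable $Z_1(u)$, the derivative $\Gamma$ is the same constant and $M$ is an open part of the affine space $(W-\beta)/\alpha$. This is case (ii).

$2^\circ$. Let $m=1$. Locally $\Phi_\psi\ne0$ and $\Phi_x=\theta(x,\Phi)$ with $\theta\ne0$. Put $\gamma=g_{\bar u}$. By \eqref{L}, the function $\gamma(p,q)\,\Phi_\psi(x,\bar\psi)/\Phi_\psi(x,\psi)$ is constant in $x$. Differentiating it in $x$ gives
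\begin{equation}\label{th}
\theta\gamma_u+\bar\theta\gamma_{\bar u}=(\theta_u-\bar\theta_u)\gamma,
\end{equation}
where $\bar\theta$ and $\bar\theta_u$ are the values of $\theta$ and $\theta_u$ at $(x,\bar u)$.

By a substitution $u\mapsto Z(u)$ we arrange that $\theta(x_0,u)=1$ at some point $x_0$. Then \eqref{th} at $x_0$ shows that $\gamma$ depends only on $y=u-\bar u$, which gives \eqref{nf}. If $\theta_u\equiv0$, we have case (i).

Otherwise, write \eqref{th} as $(\theta-\bar\theta)\gamma'(y)=(\theta_u-\bar\theta_u)\gamma(y)$. If $\gamma$ vanishes to order $k$ at $y=0$, the terms in $y^k$ give $k\theta_u=0$. So $\gamma(0)\ne0$. The terms in $y$ then give $\theta_{uu}=\kappa\theta_u$, where $\kappa=\gamma'(0)/\gamma(0)$. Hence $\theta_u-\bar\theta_u=\kappa(\theta-\bar\theta)$ and $\gamma=\gamma(0)e^{\kappa y}$. A further substitution with $Z'=e^{-\kappa u}$ makes $\gamma$ constant. Now \eqref{th} says that $\theta$ is affine in the new unknown. The members of $M$ thus solve one linear first-order ODE, and we have case (ii).

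In all cases the condition on $\tilde A$ is just \eqref{tan}. $\square$
\medskip

\textit{Remark 2}. By \eqref{nf}, the kinetic function must have the form
\[
g=g_0(u)+h\bigl(Z(u)-Z(\bar u)\bigr)/Z'(u),
\]
so $g_{\bar u}(u,u)$ must be constant on an interval. This fails for the Hutchinson, Nicholson and Mackey--Glass functions
\[
bu(1-\bar u),\qquad -cu+b\bar ue^{-\bar u},\qquad -cu+b\bar u/(1+\bar u^k)\qquad(b\ne0,\ k>0).
\]
For these models every reduction is spatially homogeneous, whatever the operator $A$.

\section{Using reductions of high dimension to linearize PDEs with delay}

We return to the general equation \eqref{pde}.
\medskip

\textit{Example 3}. The Burgers equation $u_t=u_{xx}+2uu_x$ is not linearizable by a point transformation. Nevertheless, the Cole--Hopf ansatz $u=P_x/P$, where $P$ is a monic polynomial of degree $m$ with $P_t=P_{xx}$, reduces it to $m$ ODEs for every $m$. The next two statements show that no delay equation behaves in this way.
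\medskip

\textbf{Statement 3}. \textit{Let equation \eqref{pde} have a reduction of dimension}
\begin{equation}\label{m1}
m>\max(n+2r,\,4r)+1 .
\end{equation}
\textit{Then locally a point transformation brings the equation to the form}
\begin{equation}\label{lin}
z_t=A[z]+L_0\bar z,
\end{equation}
\textit{where $L_0$ is a linear differential operator with coefficients depending only on $x$. It also takes $M$ into a linear space $V$ of dimension $e\le m+r$. Thus all solutions given by the reduction are functional separable:}
\[
u=U(x,z),\qquad z=\sum_{k=1}^{e}\chi_k(t)\varphi_k(x).
\]

The dependence of $U$ on $x$ cannot be avoided, since the class \eqref{pde} is invariant under point transformations. The proof uses two lemmas. The first is a multilinear version of Svirshchevskii's estimate.

Let $\mathcal P_d$ be the space of polynomials of degree less than $d$. Consider an operator
\[
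C(v_1,\dots,v_k)=\sum_{|j|\le N}c_j(x)\,v_1^{(j_1)}\cdots v_k^{(j_k)}
\]
of total order at most $N$, with analytic coefficients. We write $\hat C$ for its terms with $|j|=N$, with the coefficients frozen at a chosen point. This point is always shifted to $x=0$.
\medskip

\textbf{Lemma 1}. (a) \textit{Let $C$ map $V_1\times\dots\times V_k$ into $V$, where these are spaces of analytic functions of dimensions $d_1,\dots,d_k,d$ with nonzero Wronskians at $0$. Then $\hat C$ maps $\mathcal P_{d_1}\times\dots\times\mathcal P_{d_k}$ into $\mathcal P_d$.}

(b) \textit{If $\hat C\ne0$ has the latter property and has order at most $n_i<d_i$ in $v_i$, then $\sum_i(d_i-1-n_i)\le d-1$.}
\medskip

\textit{Proof}. (a) Let $a_i<d_i$ and $|a|-N\ge d$. Write $\hat C(x^{a_1},\dots,x^{a_k})=\beta x^{|a|-N}$. Choose $v_i=x^{a_i}+O(x^{a_i+1})$ in $V_i$. Then $C(v_1,\dots,v_k)=\beta x^{|a|-N}+O(x^{|a|-N+1})$. An element of $V$ that is $O(x^d)$ vanishes, so $\beta=0$.

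(b) Take $v_i=(x+y_i)^{d_i-1}$. The value of $\hat C$ is $\prod_i(x+y_i)^{d_i-1-n_i}$ times a nonzero polynomial in the quantities $x+y_i$. For suitable constants $y_i$ it is a nonzero polynomial in $x$, and its degree is then at least $\sum_i(d_i-1-n_i)$. $\square$
\medskip

We represent a bilinear operator with constant coefficients by its symbol $E(\xi,\eta)$, replacing $v^{(k)}w^{(l)}$ by $\xi^k\eta^l$. Put $s=\xi+\eta$, and let $J$ be the ideal generated by $\xi^m$ and $\eta^m$. The operator maps $\mathcal P_m\times\mathcal P_m$ into $\mathcal P_\mu$ exactly when $s^\mu E\in J$. If the form $E\ne0$ has degree less than $m$ in each variable, Lemma 1(b) gives
\begin{equation}\label{two}
s^\mu E\in J\quad\Longrightarrow\quad 2m\le\mu+\deg_\xi E+\deg_\eta E+1 .
\end{equation}

\textbf{Lemma 2}. \textit{Assume \eqref{m1}. Let $B$ and $\Lambda$ be forms in $\xi,\eta$ of the same degree $\nu$, possibly zero. Let $B$ be symmetric and of degree at most $r$ in each variable, and let $\deg_\xi\Lambda\le n$, $\deg_\eta\Lambda\le r$. If}
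\begin{equation}\label{J}
s^m(\eta^rB+s^r\Lambda)\in J,\qquad s^m\bigl(\xi^r\Lambda(\xi,\eta)-\eta^r\Lambda(\eta,\xi)\bigr)\in J,
\end{equation}
\textit{then $B=cs^r$ and $\Lambda=-c\eta^r$ for some constant $c$.}
\medskip

\textit{Proof}. Put $E=\eta^rB+s^r\Lambda$. If $E=0$, then $s^r$ divides $B$, and the degree bounds give the claim. Suppose that $E\ne0$.

If $B=0$, then \eqref{two}, applied to $\Lambda$ with $\mu=m+r$, gives $m\le n+2r+1$. If $\deg_\xi\Lambda\le r$, then \eqref{two}, applied to $E$ with $\mu=m$, gives $m\le4r+1$. Both contradict \eqref{m1}. So $B\ne0$ and $\deg_\xi\Lambda>r$. Therefore $\nu=r+\lambda$ with $1\le\lambda\le r$. Moreover, $(\xi\eta)^\lambda$ divides $B$ and $\xi^\lambda$ divides $\Lambda$.

Suppose that $s^\mu E\in J$, where $\mu=m$ or $\mu=m-1$. Then
\[
R_1+R_2=\xi^mP_1+\eta^mP_2,\qquad R_1=s^\mu\eta^rB,\quad R_2=s^{\mu+r}\Lambda,
\]
where the four terms are forms of degree $D=\mu+2r+\lambda$. Since $\deg E\le3r<m$, both $P_1$ and $P_2$ are nonzero. Since $\deg P_i\le3r<\mu$, neither is divisible by $s^\mu$. The forms $R_1$ and $R_2$ have different degrees in $\xi$. Hence the four terms span a three-dimensional space, and $R_1,R_2$ together with either remaining term form a basis.

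We now use Pl\"ucker's count of the zeros of a Wronskian. The Wronskian of this space is a nonzero form of degree $3(D-2)$. At any point of the projective line, its order of vanishing is at least the sum of the orders of the members of any basis, minus $3$. Put $\varepsilon=1$ if $s$ divides $B$, and $\varepsilon=0$ otherwise. There are bases with orders at least
\[
(\mu+\varepsilon,\ \mu+r,\ 0)\ \text{ at }s=0,\quad
(\lambda,\ \lambda+1,\ m)\ \text{ at }\xi=0,\quad
(r+\lambda,\ 0,\ m)\ \text{ at }\eta=0 .
\]
Here $\lambda+1$ is obtained from a combination of $R_1$ and $R_2$. The sum of these nine numbers is at most $3(D-2)+9$, that is,
\begin{equation}\label{pl}
2m+\varepsilon\le\mu+4r+2 .
\end{equation}

For $\mu=m$, inequalities \eqref{pl} and \eqref{m1} give $m=4r+2$ and $\varepsilon=0$. Then $\nu$ is even, because a symmetric form of odd degree is divisible by $s$. For $\mu=m-1$, inequality \eqref{pl} contradicts \eqref{m1}. So it remains to show that $s^{m-1}E\in J$.

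Let $S_k=\sum(-1)^a\xi^a\eta^b$, summed over $a+b=k$ with $0\le a,b<m$. The form $s^{m-1}E$ has degree $k=m-1+\nu+r$, and its product with $s$ lies in $J$. Comparing coefficients gives $s^{m-1}E\equiv\sigma S_k$ modulo $J$ for some constant $\sigma$. Multiplying by $\xi^r$, we get
\[
s^{m-1}(\xi\eta)^rB+s^{m-1+r}\xi^r\Lambda\equiv(-1)^r\sigma S_{k+r}\pmod J .
\]
The left side is symmetric modulo $J$, by the second condition in \eqref{J} and because $r\ge1$. The number $k+r=m-1+\nu+2r$ is odd and at most $2m-3$, so $S_{k+r}$ is antisymmetric and nonzero modulo $J$. Hence $\sigma=0$, as required. $\square$
\medskip

\textit{Proof of Statement 3}. We have $m>\max(n,r)$. So, where the Wronskians of $T_p$ and $T_q$ are nonzero, the arguments of $F[p,q]$ fill an open set. An identity for $F$ that holds on $M\times M$ therefore holds identically. In particular, $L(p,q)$ has order exactly $r$ for generic $p,q$.

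$1^\circ$. Take generic $p_0,p,q\in M$. Put $K=L(p_0,p)$, $L=L(p,q)$, and
\[
B(v,w)=\sum_{k,l}F_{\bar u_k\bar u_l}[p_0,p]\,v^{(k)}w^{(l)},\qquad
\Lambda(v,w)=\sum_{k,l}F_{u_k\bar u_l}[p,q]\,v^{(k)}w^{(l)} .
\]
By \eqref{L}, $L(p_0,p)L(p,q)w\in T_{p_0}$ for $w\in T_q$. Differentiation in $p$ along $v$ gives
\begin{equation}\label{c1}
B(v,Lw)+K\Lambda(v,w)\in T_{p_0}\qquad(v\in T_p,\ w\in T_q).
\end{equation}
For fixed $q$ and $w\in T_q$, the map $p\mapsto L(p,q)w$ is a vector field on $M$. The commutator of two such fields is tangent to $M$, so
\begin{equation}\label{c2}
\Lambda(Lv,w)-\Lambda(Lw,v)\in T_p\qquad(v,w\in T_q).
\end{equation}

$2^\circ$. Let $\rho=-F_{u\bar u_r}[p,q]/F_{\bar u_r}[p,q]$, and put
\[
B_1(v,w)=B(v,w)-K(\rho vw),\qquad \Lambda_1(v,w)=\Lambda(v,w)+\rho vLw .
\]
The expressions \eqref{c1} and \eqref{c2} do not change if $B,\Lambda$ are replaced by $B_1,\Lambda_1$. The operator $B_1$ is symmetric, of order at most $r$ in each argument. The operator $\Lambda_1$ has orders at most $n$ and $r$, and contains no term $vw^{(r)}$.

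Suppose that $B_1$ and $\Lambda_1$ are not both zero, and let $\nu$ be the larger of their total orders. At a generic point $x$, let $\hat B_1,\hat\Lambda_1$ be the symbols of their parts of order $\nu$, and let $k_0,l_0\ne0$ be the leading coefficients of $K,L$. Apply Lemma 1(a) with $N=\nu+r$ to \eqref{c1} and \eqref{c2}. It shows that the forms $l_0\hat B_1$ and $k_0\hat\Lambda_1$ satisfy \eqref{J}. By Lemma 2 they equal $cs^r$ and $-c\eta^r$. But $\hat\Lambda_1$ has no term $\eta^r$, so $c=0$, contrary to the choice of $\nu$. We have proved the operator identities
\begin{equation}\label{id}
\Lambda(v,w)=-\rho\,vL(p,q)w,\qquad B(v,w)=L(p_0,p)(\rho vw).
\end{equation}

$3^\circ$. The second identity determines $\rho$ without reference to $q$, so $\rho$ is independent of $q$. The first gives $F_{u_k\bar u_r}=0$ for $k\ge1$, so $\rho$ is independent of $u_1,\dots,u_n$. Thus, near a generic pair $(x,p)$, $\rho=\rho(x,u)$ is an analytic function. By continuity, \eqref{id} holds there for all $p_0$ and $q$. We shrink $I$ and $M$ to this neighborhood.

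Choose $Z$ with $Z_{uu}=\rho Z_u$ and $Z_u\ne0$. For the equation satisfied by $z=Z(x,u)$, the operator \eqref{L} is
\[
w\mapsto Z_u(x,p)\,L(p,q)\bigl(w/Z_u(x,q)\bigr).
\]
Its derivative in $p$ vanishes by the first identity \eqref{id}. Its derivative in $q$ vanishes by the second, used with $(p,q)$ in place of $(p_0,p)$. So it is a fixed operator $L_0$ of order $r$, and \eqref{lin} follows.

Finally, in the variable $z$ let $V=\sum_qT_q$. By \eqref{L}, $L_0V\subset T_p$ for every $p$. Since $\dim\ker L_0\le r$, we have $\dim V\le m+r$. Subtracting a member of $M$ from $Z$, we obtain $0\in M\subset V$. $\square$
\medskip

\textit{Remark 3}. If $r\le1$, then $L_0V$ has codimension at most one in $V$. The inclusions $L_0V\subset T_p\subset V$ then force $T_p$ to be independent of $p$, so $e=m$.
\medskip

\textit{Example 4}. The equation
\begin{equation}\label{ex4}
u_t=(\partial_x^nu)^2+\partial_x^r\bar u
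\end{equation}
has the reduction $u=\sum_{k=0}^{2n}\psi_k(t)x^k$, of dimension $2n+1$. It is not linearizable by a point transformation, since such transformations preserve affine dependence on $u_n$. For $n\ge2r$ this dimension is the largest possible.
\medskip

\textbf{Statement 4}. \textit{Let equation \eqref{pde} have, for some constant or variable delay, a reduction of dimension}
\[
m>2\max(n,2r)+1 .
\]
\textit{Then locally a point transformation takes it to a linear equation}
\[
z_t=\sum_{k=0}^na_k(x)\,\partial_x^kz+\sum_{l=0}^rb_l(x)\,\partial_x^l\bar z+c(x).
\]
\textit{For $n\ge2r$ the bound is sharp.}
\medskip

\textit{Proof}. Sharpness is shown by \eqref{ex4}. We have $m\ge2n+2$ and $m\ge4r+2$, and averaging gives $m\ge n+2r+2$. So Statement 3 applies. We may assume that the equation is \eqref{lin} and that $0\in M\subset V$. Then \eqref{tan} with $q=0$ gives $A[p]\in T_p$. We must show that $A$ is affine. Svirshchevskii's theorem is not enough for this, because $M$ may be a curved submanifold of $V$.

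$1^\circ$. \textit{The operator $A$ is at most quadratic.} Let $W=\bigcap_pT_p$ and $d=\dim W$. Since $W\supset L_0V$, we have $d\ge m-r$. Hence
\begin{equation}\label{d}
d-1>\tfrac34(m-1)>\tfrac32n,\qquad d-1-n>\tfrac14(m-1).
\end{equation}
The constant vector fields $w\in W$ are tangent to $M$. So $p+w\in M$ and $T_{p+w}=T_p$ for small $w$, and thus $A[p+w]\in T_p$. It follows that the $k$th derivative $A^{(k)}[p]$ maps $W^k$ into $T_p$. This derivative is a $k$-linear operator of order at most $n$ in each argument.

If $A^{(4)}[p]\ne0$, Lemma 1 gives $4(d-1-n)\le m-1$, contrary to \eqref{d}. So $A$ is a polynomial of degree at most three in $z$ and its derivatives. Then $A^{(3)}$ does not depend on $p$ and maps $W^3$ into $W$. If it is nonzero, Lemma 1 gives $3(d-1-n)\le d-1$, again contrary to \eqref{d}.

Thus $A[z]$ is the sum of an affine operator and $Q(z,z)$, with $Q$ symmetric and bilinear. Suppose that $Q\ne0$, and let $N$ be its total order.

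$2^\circ$. \textit{Passage to polynomials.} Place $x=0$ at a point where $\hat Q\ne0$ and the Wronskian of $V$ is nonzero. Write the elements of $V$ as $z=\sum_{a<e}c_a\varphi_a$, where $\varphi_a=x^a+O(x^e)$, and put $y=\sum_{a<e}c_ax^a$. Let $\alpha_j(c)$ and $\hat\alpha_j(c)$ be the coefficients of $x^j$ in $A[z]$ and in $\hat Q(y,y)$.

Give $c_a$ the weight $\omega+a$, where $\omega=n+1$. A product $c_ac_b$ occurs in $\alpha_j$ only if $a+b\le j+N$, and the terms with equality make up $\hat\alpha_j$. A linear term $c_a$ occurs only if $a\le j+n$. So $\hat\alpha_j$ is homogeneous of weight $2\omega+N+j$, and all terms of $\alpha_j-\hat\alpha_j$ have lower weight.

Let $\mathcal I\subset\mathbb C[c_0,\dots,c_{e-1}]$ be the ideal of polynomials vanishing on $M$. Let $\mathcal I_0$ be its initial ideal, generated by the parts of highest weight of its elements. Passing to an initial ideal preserves dimension \cite[Section 15.8]{eis}. So the complex zero set of $\mathcal I_0$ has an irreducible component $Y$ of dimension at least $m$. We regard the points of $Y$ as polynomials $y$.

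On $M$ we have $A[z]\in V$. So for $j\ge e$, the polynomial $\alpha_j$ is congruent modulo $\mathcal I$ to a constant linear combination of $\alpha_0,\dots,\alpha_{e-1}$. These have lower weight, and therefore $\hat\alpha_j\in\mathcal I_0$ for $j\ge e$.

The vector field $\sum_{j<e}\alpha_j\,\partial/\partial c_j$ is tangent to $M$, so it preserves $\mathcal I$. Taking parts of highest weight, we see that $\sum_{j<e}\hat\alpha_j\,\partial/\partial c_j$ preserves $\mathcal I_0$. Its flow therefore preserves the zero set of $\mathcal I_0$. Together with the previous paragraph, this gives
\begin{equation}\label{Y}
\hat Q(y,y)\in T_yY\qquad\text{for generic }y\in Y.
\end{equation}

$3^\circ$. \textit{Counting degrees.} Let $a$ be the degree of a generic $y\in Y$. Then $Y\subset\mathcal P_{a+1}$, so $a\ge m-1>n$. By \eqref{Y}, $\deg\hat Q(y,y)\le a$ on $Y$. Differentiating along $Y$, we get $\deg\hat Q(y,v)\le a$ for $v\in T_yY$.

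Write $\hat Q(v,w)=\sum_lq_l\,v^{(N-l)}w^{(l)}$, where $l\le n$ and $N-l\le n$. With the notation $(b)_l=b(b-1)\cdots(b-l+1)$,
\[
\hat Q(x^a,x^b)=\beta(b)\,x^{a+b-N},\qquad \beta(b)=\sum_lq_l\,(a)_{N-l}\,(b)_l .
\]
Since $a>n$, the polynomial $\beta$ is nonzero. Its degree is at most $n$. It vanishes at all integers $b$ with $0\le b<N-n$, because $l\ge N-n$.

The space $T_yY$ contains polynomials of at least $m$ different degrees $b$. At least $m-N-1$ of these exceed $N$, and each of them is a root of $\beta$, since $\deg\hat Q(y,v)\le a$. In total, $\beta$ has at least $(N-n)+(m-N-1)=m-n-1>n$ roots. This contradiction shows that $Q=0$. $\square$
\medskip

\textit{Remark 4}. The sharp range $n\ge2r$ includes all equations without delayed derivatives and all second-order equations of the class considered in \cite{pol}. For the latter, the maximal dimension in the nonlinearizable case is five. For $n<2r$ we do not know whether the bound $4r+1$ is attained. It cannot be replaced by $2\max(n,r)+1$ in general: equation \eqref{ex1} with $a=0$ has $n=r=1$ and $m=4$, and it is not linearizable by a point transformation because it is not affine in $\bar u_x$.

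\section{Brief conclusions}

An ansatz reduces a PDE with one delay if and only if it does so with every delay, and this is decided by condition \eqref{tan}. Reductions that are not separable exist, but only in dimensions up to $\max(n+2r,4r)+1$, and never for equations \eqref{rd}. Outside this low-dimensional range, separation of variables therefore gives all local analytic reductions.

An equation that is not linearizable by a point transformation has no reduction of dimension greater than $2\max(n,2r)+1$. For $n\ge2r$, the sharp bound $2n+1$ known for invariant linear subspaces thus holds for all ansatzes as soon as a delay is present.

\end{document}
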